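\documentclass[a4paper]{amsart}

\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\setenumerate[1]{label=(\roman*)}

\newcommand{\hAut}{\operatorname{hAut}_\partial}
\newcommand{\BhAut}{\operatorname{BhAut}_\partial}
\newcommand{\Block}{\widetilde{\operatorname{Diff}}_\partial}
\newcommand{\BBlock}{\mathrm{B}\widetilde{\operatorname{Diff}}_\partial}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\oO}{\operatorname{O}}
\newcommand{\oH}{\operatorname{H}}
\newcommand{\oB}{\mathrm{B}}
\newcommand{\GO}{\mathrm{G}/\mathrm{O}}
\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\oX}{\overline{X}}
\newcommand{\ra}{\rightarrow}
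\newcommand{\lra}{\longrightarrow}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{nrem}{Remark}

\begin{document}

\title[Rational homological stability via Postnikov towers]{Rational homological stability for automorphisms\\ of manifolds via Postnikov towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krannich proved that the classifying spaces of homotopy automorphisms ($2n\ge4$) and of block diffeomorphisms ($2n\ge6$) of $D^{2n}\sharp(S^n\times S^n)^{\sharp g}$ satisfy rational homological stability in degrees $*\le g-2$, and in degrees $*\le g-1$ if $n$ is odd. We give a short proof of this theorem and of its refinement to Serre filtrations. In place of Lie models for the classifying spaces, it uses an induction over their Postnikov towers.
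\end{abstract}

\maketitle

An automorphism of $W_{g,1}=D^{2n}\sharp(S^n\times S^n)^{\sharp g}$ that fixes the boundary extends by the identity over the boundary connected sum $W_{g+1,1}=W_{g,1}\natural W_{1,1}$. For homotopy automorphisms and block diffeomorphisms, this defines stabilisation maps
\[
\BhAut(W_{g,1})\lra\BhAut(W_{g+1,1})\quad\text{and}\quad\BBlock(W_{g,1})\lra\BBlock(W_{g+1,1}).
\]
Berglund--Madsen \cite{BM13,BM20} showed that these are rational homology isomorphisms in a range of slope $1/2$ in $g$, and Krannich \cite{Kra} raised the slope to $1$. To state his result, let $c\in\{0,1\}$ be the residue of $n$ modulo $2$. Homology has rational coefficients unless others are displayed.

\begin{bigthm}[Krannich]\label{thmA}
Let $X_g$ be $\BhAut(W_{g,1})$ with $2n\ge4$, or $\BBlock(W_{g,1})$ with $2n\ge6$. Then stabilisation induces an isomorphism $\oH_*(X_g)\ra\oH_*(X_{g+1})$ in degrees $*\le g-2+c$.
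\end{bigthm}

The proof in \cite{Kra} changes the last step of the argument of \cite{BM20} and keeps the others. It therefore relies on dg Lie algebra models for covers of $X_g$, on their coformality, on an equivariant identification of their homology with Chevalley--Eilenberg homology, and on the stable collapse theorem of \cite[Sect.\,8]{BM20}. These steps can now be replaced by the equivariant models of Berglund--Zeman \cite{BZ} and Berglund--Stoll \cite{BS}, whose construction and compatibility with gluing are substantial results in their own right.

This note proves Theorem~\ref{thmA} without any model for $X_g$. The restriction fibration and the surgery exact sequence show that the rational homotopy groups of $X_g$ are built from small tensor powers of $\oH_n(W_{g,1})$. We then climb the Postnikov tower, absorbing one homotopy group at a time into the coefficients, so neither the Whitehead products nor the $k$-invariants of $X_g$ need to be known. This proves everything except injectivity in the top degree, for which we add a short obstruction argument.

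\subsection*{Stability of Serre filtrations}
The same method gives the refinement proved in \cite{Kra}. Let $G_g$ be the image of $\pi_1X_g$ in $\GL(\oH_n(W_{g,1}))$, and let $F_p\oH_*(X_g)$ be the increasing Serre filtration of the map $X_g\ra\oB G_g$. Put
\[
k=\begin{cases}n/3&\text{for homotopy automorphisms,}\\ \min(\lfloor n/3\rfloor,r_n)&\text{for block diffeomorphisms,}\end{cases}
\qquad\text{and}\qquad d_g=2k(2-c)g,
\]
where $r_n$ is the least positive integer such that $4$ divides $n+r_n$. In the second case, $k$ is the number called $k_n$ in \cite{Kra}.

\begin{bigthm}[Krannich]\label{thmB}
Let $X_g$ be as in Theorem~\ref{thmA} and $g\ge2$. Then $F_p\oH_*(X_g)\ra F_p\oH_*(X_{g+1})$ is an isomorphism whenever $p\le g-2+c$ and $*\le d_g-1$.
\end{bigthm}

\subsection*{Relation to earlier work}
Combining Borel's vanishing theorem with invariant theory to reach slope $1$ is Krannich's idea, and the closing step in the proof of Theorem~\ref{thmB} is also his. The homotopy groups in Section~\ref{sec:homotopy} were computed by Berglund--Madsen \cite{BM13,BM20}; we prove the part we need. Passing from twisted stability for a discrete group to stability for a space is a familiar strategy, going back at least to Dwyer \cite{Dwy}, and Kupers--Randal-Williams \cite{KRWb} track iterated extensions of representations in a similar way to prove algebraicity results. The section in the proof of Lemma~\ref{lem:onto} is the simplest instance of an idea of Sullivan that was developed in \cite{BZ,BS}, where much more than that lemma is proved. Our use of products in Section~\ref{sec:serre} is a homological variant of the multiplicative argument in \cite[Sect.\,8]{BM20}.

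\numberwithin{equation}{section}

\section{Arithmetic groups and invariant theory}\label{sec:arithmetic}
The group $G_g$ preserves the $(-1)^n$-symmetric intersection form on $H(g)=\oH_n(W_{g,1})$. For both choices of $X_g$, it is $\oO_{g,g}(\bfZ)$ if $n$ is even, $\Sp_{2g}(\bfZ)$ if $n=3,7$, and otherwise the finite index subgroup of $\Sp_{2g}(\bfZ)$ that preserves the standard quadratic refinement (see \cite[Prop.\,5.3, Ex.\,5.5]{BM20}). In particular, $G_g$ contains $-1$ and the permutations of the $g$ hyperbolic planes, and for $g\ge2$ it is Zariski dense in $\oO_{g,g}$ or $\Sp_{2g}$. We use two standard theorems about these groups.

\begin{thm}[Borel, Margulis, Tshishiku]\label{thm:borel}
Let $g\ge3-c$ and let $V$ be a finite-dimensional $\bfQ[G_g]$-module.
\begin{enumerate}
\item The group $\oH_1(G_g;V)$ vanishes. Hence $(-)_{G_g}$ is exact on finite-dimensional modules.
\item For $p\le g-2+c$, the natural maps
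\[\oH_p(G_g;V)\lra\oH_p(G_g)\otimes V_{G_g}\quad\text{and}\quad\oH_p(G_g)\lra\oH_p(G_{g+1})\]
are isomorphisms.
\end{enumerate}
\end{thm}

Part (i) holds by \cite{Mar}, since $\Sp_{2g}$ or $\SO_{g,g}$ is almost simple of $\bfQ$-rank at least $2$ for these $g$ (see also \cite[Thm\,A.1]{BM20}). It implies (ii) for $g=3-c$. For larger $g$, part (ii) is Borel's theorem \cite{Bor74,Bor81} in the range of \cite{Tsh}; our formulation is dual to \cite[Thms\,2.2, 2.3]{KRWa}.

\begin{thm}[Weyl]\label{thm:weyl}
For $g\ge2$ and $j\le2(2-c)g$, the map $(H(g)^{\otimes j})_{G_g}\ra(H(g+1)^{\otimes j})_{G_{g+1}}$ is an isomorphism.
\end{thm}

Indeed, the dual map restricts invariant $j$-linear forms. By Zariski density and the two fundamental theorems of invariant theory \cite[Ch.\,II, VI]{Weyl}, such forms are spanned by the products of intersection forms indexed by the perfect matchings of $\{1,\ldots,j\}$. These products are linearly independent on $H(g)$ for $j\le2g$ in the symplectic case and for $j\le4g$ in the orthogonal case.

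\section{The homotopy groups, after Berglund and Madsen}\label{sec:homotopy}
Write $\Gamma_g=\pi_1X_g$ and $T_g=\ker(\Gamma_g\ra G_g)$. A \emph{system} $V$ is a sequence of finite-dimensional $\bfQ[\Gamma_g]$-modules $V(g)$ together with $\Gamma_g$-equivariant maps $V(g)\ra V(g+1)$. An example is $H$. We say that a system has \emph{weight $\le w$}, for a real number $w\ge0$, if it can be obtained from the systems $H^{\otimes j}$ with $0\le j\le w$ by forming finitely many direct summands and extensions. As the tensor product is exact, weights add under tensor products.

We drop $g$ from the notation where possible, and abbreviate $W=W_{g,1}$ and $Y=\BhAut(W)$.

\begin{lem}\label{lem:haut}
The kernel of $\pi_1Y\ra G$ is finite. For $i\ge2$, the system $\pi_i(Y)\otimes\bfQ$ is a direct summand of $H^{\otimes(j+2)}$ if $i=j(n-1)+1$ for an integer $j$, and is zero otherwise.
\end{lem}

\begin{proof}
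Choose a base point in $\partial W$ and consider the fibre sequence
\begin{equation}\label{eq:restriction}
\Map_\partial(W,W)\lra\Map_*(W,W)\overset{\rho}{\lra}\Map_*(\partial W,W).
\end{equation}
The manifold $W$ is equivalent to a wedge of $n$-spheres $a_1,b_1,\ldots,a_g,b_g$, and its boundary represents $\omega=\sum_r[a_r,b_r]$. Thus $\pi_{*+1}(W)\otimes\bfQ$ is the free graded Lie algebra $\bfL=\bigoplus_j\bfL^j$ on $H$ placed in degree $n-1$, where $j$ denotes bracket length. Moreover, $\rho$ is the map $(\Omega^nW)^{2g}\ra\Omega^{2n-1}W$ that sends $(x_r,y_r)_r$ to $\sum_r[x_r,y_r]$.

Let $m\ge1$. The $m$th rational homotopy groups of these two loop spaces vanish unless $m=j(n-1)$. In that case, by bilinearity and graded symmetry of Whitehead products, $\rho$ induces at the identity the map
\[
\Hom(H,\bfL^{j+1})\lra\bfL^{j+2},\qquad\theta\longmapsto\pm\textstyle\sum_r\big([a_r,\theta b_r]+(-1)^n[b_r,\theta a_r]\big).
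\]
After identifying $H$ with its dual by the intersection form, this is up to sign the bracket $H\otimes\bfL^{j+1}\ra\bfL^{j+2}$, which is surjective. So $\pi_{m+1}(Y)\otimes\bfQ$ is the kernel of the bracket. Also, $\pi_1(\rho)$ has finite cokernel. This proves the first claim, since based self-maps of $W$ are determined up to homotopy by their effect on $H$.

The description as a kernel is one of systems. Indeed, every self-map of $W$ is homotopic to a suspension, so pre- and postcomposition with it are loop maps on $\Map_*(W,W)$. Conjugation by $\phi\in\hAut(W)$ therefore sends $\theta$ to $\phi_*\theta\phi_*^{-1}$, and stabilisation extends $\theta$ by zero. Finally, embed $\bfL$ in the tensor algebra. Then $H\otimes\bfL^{j+1}\subset H^{\otimes(j+2)}$ is the image of an element of $\bfQ[\Sigma_{j+2}]$ and the bracket is the action of another, both independent of $g$. As $\bfQ[\Sigma_{j+2}]$ is semisimple, the kernel is the image of an idempotent independent of $g$.
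\end{proof}

For $i\ge1$, define a system $U_i$ by $U_i=H$ if $X=\BBlock(W)$ and $4$ divides $n+i$, and by $U_i=0$ in all other cases.

\begin{lem}\label{lem:block}\
\begin{enumerate}
\item For $i\ge2$, there is an exact sequence of systems
\[0\lra U_i\lra\pi_i(X)\otimes\bfQ\lra\pi_i(Y)\otimes\bfQ\lra0.\]
\item There are isomorphisms of systems $\oH_q(T)\cong\Lambda^qU_1$, and the map $T\ra\oH_1(T)\cong U_1$ has finite kernel and finitely generated image.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:haut}, we may assume $X=\BBlock(W)$. Let $S$ be the homotopy fibre of $X\ra Y$. For $i\ge1$, the group $\pi_iS$ is the structure group of $W\times D^i$ relative to the boundary, so it lies in the surgery exact sequence of groups
\[
[W/\partial W,\Omega^{i+1}\GO]_*\ra L_{2n+i+1}(\bfZ)\ra\pi_iS\ra[W/\partial W,\Omega^i\GO]_*\ra L_{2n+i}(\bfZ)
\]
(see \cite[Ch.\,10, 17A]{Wall} or \cite[Sect.\,3]{BM13}). The top cell of $W/\partial W$ is attached by Whitehead products, which vanish in a loop space. Applying $\pi_n$ and Poincar\'e duality thus gives an exact sequence
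\[
\pi_{2n+i}(\GO)\lra[W/\partial W,\Omega^i\GO]_*\lra\oH_n(W;\pi_{n+i}(\GO))\lra0.
\]
On $\pi_{2n+i}(\GO)$ the surgery obstruction is that of a disc, which has finite kernel and cokernel because the groups of homotopy spheres are finite \cite{KM}. Using this for $i$ and $i+1$, we see that the composite $\pi_iS\ra\oH_n(W;\pi_{n+i}(\GO))$ has finite kernel and cokernel. Its target is rationally $U_i$. It is compatible with the $\Gamma$-action and with stabilisation, since normal invariants are natural under conjugation by diffeomorphisms and under extension by the identity.

Next, the connecting map $\pi_{i+1}(Y)\otimes\bfQ\ra U_i$ is zero. If its source and target are both nonzero, then $i=j(n-1)$ and $n+i$ is even, which forces $j$ to be even. A lift of $-1\in G$ to $\Gamma$ then acts trivially on the source by Lemma~\ref{lem:haut}, and by $-1$ on the target. This proves (i).

The case $i=1$ and Lemma~\ref{lem:haut} show that $\pi_1S\ra T$ has finite kernel and that its image is a normal subgroup of finite index. As $T$ acts trivially on $\oH_*(\pi_1S)\cong\Lambda^*U_1$, this map is a rational homology isomorphism, and (ii) follows.
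\end{proof}

\begin{cor}\label{cor:weight}
For $i\ge2$, the system $\pi_i(X)\otimes\bfQ$ has weight $\le i/k$.
\end{cor}

\begin{proof}
If $U_i\neq0$, then $i\ge r_n\ge k$. If $i=j(n-1)+1$, then $3i-n(j+2)=(j-1)(2n-3)\ge0$, so $j+2\le3i/n\le i/k$.
\end{proof}

\section{Stability of homology}\label{sec:stability}
Let $\oX_g\ra X_g$ be the $G_g$-cover with fundamental group $T_g$. It is the homotopy fibre of $X_g\ra\oB G_g$, so the Serre spectral sequence of this map has the form
\[E^2_{p,q}(g)=\oH_p(G_g;\oH_q(\oX_g))\implies\oH_{p+q}(X_g).\]
We first deduce Theorem~\ref{thmA} from two lemmas and then prove them.

\begin{lem}\label{lem:coinv}
The groups $\oH_q(\oX_g)$ are finite-dimensional. For $g\ge3-c$ and $q\le d_g-1$, the map $\oH_q(\oX_g)_{G_g}\ra\oH_q(\oX_{g+1})_{G_{g+1}}$ is an isomorphism.
\end{lem}

\begin{lem}\label{lem:onto}
The map $\oH_*(X_g)\ra\oH_*(G_g)$ is surjective.
\end{lem}

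For a real number $d$, call a map of graded vector spaces \emph{$d$-connected} if it is surjective in degrees $\le d$ and injective in degrees $\le d-1$. A $d$-connected chain map induces a $d$-connected map on homology. So if a map of first quadrant homological spectral sequences is $d$-connected on the $E^2$-page, graded by total degree, then it is $d$-connected on the abutment.

\begin{proof}[Proof of Theorem~\ref{thmA}]
Put $N=g-2+c$. As the spaces are connected, we may assume $N\ge1$, that is, $g\ge3-c$. By Theorem~\ref{thm:borel} and Lemma~\ref{lem:coinv},
\begin{equation}\label{eq:E2}
E^2_{p,q}(g)\lra E^2_{p,q}(g+1)\quad\text{is an isomorphism for }p\le N\text{ and }q\le d_g-1.
\end{equation}
By Lemma~\ref{lem:onto}, no differential leaves the row $q=0$. The rows $q\ge1$ therefore form a spectral sequence of their own, converging to the kernel of $\oH_*(X_g)\ra\oH_*(G_g)$. Since $d_g-1\ge2g-1\ge N+1$, all of their entries of total degree $\le N+1$ are covered by \eqref{eq:E2}. Stabilisation is thus an isomorphism on this kernel in degrees $\le N$. It is one on the quotient $\oH_*(G_g)$ by Theorem~\ref{thm:borel}, and hence also on $\oH_*(X_g)$.
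\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:coinv}]
Let $P^i_g$ be the $G_g$-cover of the $i$th stage of a functorial Postnikov tower of $X_g$. A system $V$ gives a local system on each stage, so $G_g$ acts on $\oH_*(P^i_g;V(g))$. We show by induction on $i\ge1$ that for every $w$ and every system $V$ of weight $\le w$, these groups are finite-dimensional in each degree and
\begin{equation}\label{eq:claim}
\oH_*(P^i_g;V(g))_{G_g}\lra\oH_*(P^i_{g+1};V(g+1))_{G_{g+1}}\quad\text{is $(d_g-kw)$-connected.}
\end{equation}
The lemma is the case $V=\bfQ$, $w=0$ and $i>q$. Finite-dimensionality, for all $g$, is immediate from the exact and spectral sequences below. By Theorem~\ref{thm:borel}\,(i), we may then take coinvariants of these sequences.

For $i=1$ we have $P^1_g\simeq\oB T_g$. The claim passes to direct summands, and to extensions by the five lemma, so we may assume $V=H^{\otimes j}$ with $j\le w$. Then $\oH_q(T;V)\cong\Lambda^qU_1\otimes H^{\otimes j}$ is a direct summand of $H^{\otimes(q+j)}$, and it vanishes unless $q=0$ or $k=1$. In either case $q\le d_g-kw$ implies $q+j\le2(2-c)g$, so Theorem~\ref{thm:weyl} applies.

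For $i\ge2$, the fibration $P^i_g\ra P^{i-1}_g$ has a $G_g$-equivariant Serre spectral sequence
\[
\oH_p\big(P^{i-1}_g;\oH_q(K(\pi_iX_g,i))\otimes V(g)\big)\implies\oH_{p+q}(P^i_g;V(g)),
\]
which is compatible with stabilisation. The system $\oH_q(K(\pi_iX,i))$ vanishes unless $q=mi$, and it is then the $m$th symmetric or exterior power of $\pi_i(X)\otimes\bfQ$. By Corollary~\ref{cor:weight}, the coefficients in row $q$ have weight $\le q/k+w$. By induction, stabilisation is $(d_g-kw-q)$-connected on the coinvariants of this row. It is therefore $(d_g-kw)$-connected with respect to total degree, and \eqref{eq:claim} follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:onto}]
We construct a section of $X\ra\oB G$ after passing to a cover and rationalising.

First, there is a subgroup $\Delta\le\Gamma$ such that $\Delta\ra G$ has finite kernel, and its image has finite index and contains $-1$. By Lemma~\ref{lem:block}\,(ii), the quotient of $\Gamma$ by a finite normal subgroup is an extension of $G$ by a lattice $A\subset U_1$. Choose a lift $z$ of $-1$ to this quotient. Conjugation by $a\in A$ multiplies each lift of $-1$ by $2a$. So the centraliser $C$ of $z$ meets $A$ trivially, and the lifts of $-1$ fall into finitely many $A$-conjugacy classes. The group $G$ permutes these classes, and the stabiliser of the class of $z$ is the image of $C$. We can thus take $\Delta$ to be the preimage of $C$. Since the central element $-1$ of its image acts by $-1$ on $H$, we have $\oH^*(\Delta;H)=0$.

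Now let $Z$ be the classifying space of the self-equivalences of the rationalisation $W_\bfQ$ under $\partial W$. Rationalisation gives a map $Y\ra Z$. The sequence \eqref{eq:restriction} with target $W_\bfQ$ shows that $\pi_iZ\cong\pi_i(Y)\otimes\bfQ$ for $i\ge2$ and that $\pi_1Z\ra\GL(H)$ is injective. The group $G$ acts on $\bfL$ and fixes $\omega$, so it acts under the free graded Lie algebra on one generator mapping to $\omega$. The spatial realisation \cite{Qui} of this map of Lie algebras is the rationalisation of $\partial W\subset W$. By functoriality, $G$ acts on $W_\bfQ$ under $\partial W$, which gives a map $\oB G\ra Z$ inducing the inclusion $G\subset\pi_1Z$. Hence the homotopy pullback $Z'=Z\times_{\oB\pi_1Z}\oB\Delta$ has a section over $\oB\Delta$.

Finally, let $X_\Delta$ be the cover of $X$ with fundamental group $\Delta$, and let $X'$ be obtained by rationalising the simply connected fibres of $X_\Delta\ra\oB\Delta$. The map $X_\Delta\ra Z'$ factors through $X'$. By Lemma~\ref{lem:block}\,(i), the homotopy fibre of $X'\ra Z'$ is simply connected with homotopy groups $U_i$ for $i\ge2$. The obstructions to lifting the section to $X'$ lie in $\oH^{i+1}(\Delta;U_i)=0$, so $X'\ra\oB\Delta$ has a section. Both arrows in
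\[\oH_*(X_\Delta)\cong\oH_*(X')\lra\oH_*(\Delta)\lra\oH_*(G)\]
are therefore surjective, the second by transfer, and the composite factors through $\oH_*(X)$.
\end{proof}

\section{Stability of Serre filtrations}\label{sec:serre}
Theorem~\ref{thmB} includes one case that \eqref{eq:E2} does not yet cover, namely $g=2$ and $n$ even, where $N=0$. Lemma~\ref{lem:genus2} below supplies it, so we may use \eqref{eq:E2} for all $g\ge2$.

\begin{proof}[Proof of Theorem~\ref{thmB}]
We first show that $E^2_{p,q}(h)$ consists of permanent cycles if $h$ is large compared to $p+q$. Write $h=a+b$ with $a$ and $b$ large. Boundary connected sum gives a map $\oX_a\times X_b\ra X_h$ covering a map $\oB G_b\ra\oB G_h$, and the latter is induced by a conjugate of the standard inclusion. The Serre spectral sequence of the source over $\oB G_b$ is $\oH_*(\oX_a)\otimes E(b)$, in which $\oH_q(\oX_a)\otimes E^2_{p,0}(b)$ consists of permanent cycles by Lemma~\ref{lem:onto}. The induced map
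\[
\oH_q(\oX_a)\otimes\oH_p(G_b)\lra E^2_{p,q}(h)\cong\oH_q(\oX_h)_{G_h}\otimes\oH_p(G_h)
\]
is up to sign the tensor product of the stabilisation maps. It is surjective by Lemma~\ref{lem:coinv} and Theorem~\ref{thm:borel}, which proves the assertion.

Now let $R$ be the set of $(p,q)$ with $p\le g-2+c$ and $p+q\le d_g-1$. A differential with source in $R$ has its target in $R$. Choose $h>g$ so large that all differentials of $E(h)$ with target in $R$ vanish. If the differentials $d^s$ of $E(g)$ with target in $R$ vanish for $s<r$, then $E^r(g)=E^2(g)$ on $R$. By \eqref{eq:E2} this injects into $E^r(h)=E^2(h)$, so the differentials $d^r$ with target in $R$ vanish too. Hence $E^\infty(g)=E^2(g)$ on $R$, and likewise for $g+1$. By \eqref{eq:E2} again, the map in Theorem~\ref{thmB} is an isomorphism on all filtration quotients, and so is an isomorphism.
\end{proof}

\begin{lem}\label{lem:genus2}
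The conclusion of Lemma~\ref{lem:coinv} also holds for $g=2$ and $n$ even.
\end{lem}

\begin{proof}
Let $\mathcal C$ be the Serre class of finite-dimensional $\bfQ[G_2]$-modules with no trivial composition factor. Repeat the induction for \eqref{eq:claim} modulo $\mathcal C$, with the maps
\[\oH_*(P^i_2;V(2))\lra\oH_*(P^i_3;V(3))_{G_3}.\]
This uses exactness of coinvariants only for $G_3$. The induction starts because $H(2)^{\otimes j}$ is semisimple by Zariski density, so that its projection to the coinvariants is an isomorphism modulo $\mathcal C$. We conclude that $\oH_q(\oX_2)\ra\oH_q(\oX_3)_{G_3}$ has kernel and cokernel in $\mathcal C$ for $q\le d_2-1$. The cokernel has trivial action, so it vanishes, and the kernel has vanishing coinvariants. The claim follows since $(-)_{G_2}$ is right exact.
\end{proof}

\begin{nrem}
Theorem~\ref{thm:borel}\,(i) is quoted for all $g\ge2$ in \cite{Kra}, but it fails for $\oO_{2,2}(\bfZ)$, which is virtually a product of two nonabelian free groups. This is why we treat that case separately. It plays no role in Theorem~\ref{thmA}.
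\end{nrem}

\begin{thebibliography}{KRW20b}

\bibitem[BM13]{BM13} A.~Berglund and I.~Madsen, \emph{Homological stability of diffeomorphism groups}, Pure Appl. Math. Q. \textbf{9} (2013), 1--48.

\bibitem[BM20]{BM20} A.~Berglund and I.~Madsen, \emph{Rational homotopy theory of automorphisms of manifolds}, Acta Math. \textbf{224} (2020), 67--185.

\bibitem[BS25]{BS} A.~Berglund and R.~Stoll, \emph{Equivariant algebraic models for relative self-equivalences and block diffeomorphisms}, arXiv:2501.01865.

\bibitem[BZ22]{BZ} A.~Berglund and T.~Zeman, \emph{Algebraic models for classifying spaces of fibrations}, arXiv:2203.02462.

\bibitem[Bor74]{Bor74} A.~Borel, \emph{Stable real cohomology of arithmetic groups}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974), 235--272.

\bibitem[Bor81]{Bor81} A.~Borel, \emph{Stable real cohomology of arithmetic groups II}, Manifolds and Lie groups, Progr. Math., vol.~14, Birkh\"auser, 1981, 21--55.

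\bibitem[Dwy80]{Dwy} W.~G.~Dwyer, \emph{Twisted homological stability for general linear groups}, Ann. of Math. (2) \textbf{111} (1980), 239--251.

\bibitem[KM63]{KM} M.~A.~Kervaire and J.~W.~Milnor, \emph{Groups of homotopy spheres I}, Ann. of Math. (2) \textbf{77} (1963), 504--537.

\bibitem[Kra19]{Kra} M.~Krannich, \emph{A note on rational homological stability for automorphisms of manifolds}, arXiv:1903.09597.

\bibitem[KRW20a]{KRWa} A.~Kupers and O.~Randal-Williams, \emph{On the cohomology of Torelli groups}, Forum Math. Pi \textbf{8} (2020), e7.

\bibitem[KRW20b]{KRWb} A.~Kupers and O.~Randal-Williams, \emph{The cohomology of Torelli groups is algebraic}, Forum Math. Sigma \textbf{8} (2020), e64.

\bibitem[Mar91]{Mar} G.~A.~Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer, 1991.

\bibitem[Qui69]{Qui} D.~Quillen, \emph{Rational homotopy theory}, Ann. of Math. (2) \textbf{90} (1969), 205--295.

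\bibitem[Tsh19]{Tsh} B.~Tshishiku, \emph{Borel's stable range for the cohomology of arithmetic groups}, J. Lie Theory \textbf{29} (2019), 1093--1102.

\bibitem[Wal99]{Wall} C.~T.~C.~Wall, \emph{Surgery on compact manifolds}, 2nd ed., American Mathematical Society, 1999.

\bibitem[Wey46]{Weyl} H.~Weyl, \emph{The classical groups}, 2nd ed., Princeton University Press, 1946.

\end{thebibliography}

\end{document}
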